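\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Ex{\mathsf E}
\def\Pb{\mathsf P}
\def\FG{\mathcal F_G}
\def\I{\mathcal I}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\begin{document}

\title[Vitali sequences and sub-additive ergodic theorems]{Vitali sequences and sub-additive ergodic theorems for countable amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the F\o lner sequences of a countable amenable group along which Kingman's theorem holds for all invariant families that are sub-additive on disjoint sets. We also prove that, for any one such family, the theorem holds along every tempered F\o lner sequence after a negligible part of each set is deleted.
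\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's theorem describes the growth of quantities which add up along the orbits of a measure-preserving transformation. Many quantities of interest, such as passage times in percolation and logarithms of norms of matrix products, satisfy only an inequality. Kingman \cite{K} showed in 1968 that the inequality is enough.

\begin{thm}
Suppose that $\vartheta$ preserves a probability measure $\nu$, and that $f_1,f_2,\dots$ are integrable functions with $f_{n+m}\le f_n+f_m\circ\vartheta^n$. Then $f_n/n$ converges almost everywhere to an invariant function with values in $[-\infty,\infty)$.
\end{thm}

For constant functions this is Fekete's lemma. Versions for $\Z^d$ are due to Smythe \cite{Sm}, Nguyen \cite{Ng}, and Akcoglu and Krengel \cite{AK}; see also \cite{Kr}.

Now let a countable amenable group $G$ act on a Lebesgue space $(Y,\mathcal D,\nu)$, preserving $\nu$. Lindenstrauss \cite{L} proved Birkhoff's theorem along every tempered F\o lner sequence of $G$. The sub-additive problem was posed by Dooley, Golodets and Zhang \cite{DGZ}. They consider integrable functions $d_F$, indexed by the finite subsets of $G$, such that
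\[
d_{Fg}(y)=d_F(gy),\qquad d_{E\cup F}\le d_E+d_F\quad\text{whenever }E\cap F=\emptyset,
\]
and ask for conditions on $G$ and on a F\o lner sequence $\{F_n\}$ which ensure that
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac1{|F_n|}d_{F_n}(y)
\end{equation}
exists. Only disjoint unions are controlled, and the family need not be monotone. Thus the Ornstein--Weiss lemma \cite[Theorem 4.38]{KL} does not apply even to constant families, and nearly disjoint covers cannot simply be substituted for disjoint ones.

The main result of that paper \cite[Theorems 5.3 and 5.4]{DGZ} gives almost everywhere convergence under three simultaneous assumptions. Each $F_n$ tiles $G$ along a subgroup isomorphic to $G$; the sequence satisfies the Tempelman condition; and the late sets are closely approximated from both sides by products built from earlier ones. Invariance of the limit and convergence in $L^1$ need further assumptions. Along tempered sequences of tiles only the superior limit is identified, and only for bi-invariant families \cite[Theorem 4.1]{DGZ}. The related theorems of Pogorzelski \cite{P} and of Brice\~no and Iommi \cite{BI} concern almost additive and asymptotically additive families, for which the failure of additivity is controlled in both directions.

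Here we give necessary and sufficient conditions. Write $p(F)$ for the largest density of a union of disjoint right translates of $F$.

\begin{itemize}
\item The limit \eqref{limit} exists almost everywhere for all families \emph{if and only if} $\{F_n\}$ has the Vitali covering property (Theorem \ref{main}). The limit is then invariant, it is given by a formula, and it is an $L^1$ limit whenever its integral is finite.
\item Convergence in $L^1$ holds for all families of finite asymptotic mean \emph{if and only if} $\inf_np(F_n)>0$. For tempered sequences the same condition characterizes almost everywhere convergence (Theorem \ref{packing}). In particular, all the conclusions of the main result of \cite{DGZ} follow from the Tempelman condition alone, and they also hold along every tempered F\o lner sequence of tiles.
\item For \emph{every} group $G$, tempered F\o lner sequence and family, there are sets $E_n\subseteq F_n$, independent of $y$, with $|E_n|/|F_n|\to1$, along which Kingman's theorem holds. There is also an averaged version whose weights do not depend on the family, and which for additive families is exactly Lindenstrauss's theorem (Theorem \ref{allgroups}).
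\end{itemize}

It was conjectured in \cite[Remark 3.6]{DGZ} that the maximal inequality for sup-additive families extends to tempered sequences. We prove this, up to the value of the constant, for sequences of tiles, and disprove it in general. We also construct a F\o lner sequence of tiles of $\Z$ along which Birkhoff's theorem and Fekete's lemma both hold but Kingman's theorem fails. We do not decide whether every amenable group has a single F\o lner sequence which serves all families at once; we show that this is equivalent to a weak form of an open tiling problem (Remark \ref{open}).

Several of our tools are borrowed. The plan of applying a maximal inequality to a small sup-additive remainder is that of \cite{AK,Kr,DGZ}. There the remainder is defined along a subgroup of finite index, and our Theorem \ref{compare} produces one without any subgroup. Random selection from the largest scale downwards is Lindenstrauss's idea \cite{L}. Our necessity proof uses random translates in the manner of Sawyer \cite{Sa}, and the criterion has an analogue in Astbury's theorem on amarts indexed by directed sets \cite{As}.

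Section \ref{preli} fixes notation. Section \ref{prepa} treats constant families and proves the maximal inequalities. In Section \ref{super} we compare a family with its expected limit. The main theorems are stated and proved in Section \ref{techn}, and Section \ref{appli} applies them to particular groups and sequences.

\section{Preliminaries}\label{preli}

The letter $G$ always denotes a countably infinite amenable group, with unit $e$, and $\FG$ is the collection of its non-empty finite subsets. For $K\in\FG$ and finite $F\subseteq G$ put
\[
\Int_KF=\{g\in G:Kg\subseteq F\},\qquad b_K(F)=\sum_{k\in K}|kF\setminus F|.
\]
Since $|kF\setminus F|=|k^{-1}F\setminus F|$, we have
\begin{equation}\label{bdry}
|F|-b_K(F)\le|\Int_KF|\le|F|\le|K^{-1}F|\le|F|+b_K(F).
\end{equation}
A sequence $\{F_n:n\in\N\}$ in $\FG$ is a \emph{F\o lner sequence} if $b_K(F_n)=o(|F_n|)$ for all $K$. This forces $|F_n|\to\infty$. The sequence is \emph{tempered} with constant $M$ if $|\bigcup_{k<n}F_k^{-1}F_n|\le M|F_n|$ for all $n$. The \emph{Tempelman condition} is the same inequality with the union taken over $k\le n$. A \emph{tile} is a set $T\in\FG$ such that $G$ is a disjoint union of right translates of $T$, and $\mathcal T_G$ is the set of tiles.

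For a real function $\psi$ on $\FG$ we write
\[
\liminf_F\psi(F)=\sup_{K\in\FG,\ \eta>0}\ \inf\{\psi(F):b_K(F)\le\eta|F|\},
\]
and define $\limsup_F$ dually. This number is at most the inferior limit along any F\o lner sequence, and it is the limit along some F\o lner sequence.

As in \cite{DGZ}, an \emph{MDS} $(Y,\mathcal D,\nu,G)$ is a measure-preserving action of $G$ on a Lebesgue probability space, and $\I$ is its $\sigma$-algebra of invariant sets. We use the mean ergodic theorem (see \cite[Chapter 4]{KL}) and \cite[Theorem 1.2 and Proposition 1.4]{L}, which we state together.

\begin{thm}\label{lind}
Let $\{F_n\}$ be a F\o lner sequence and $f\in L^1(\nu)$. Then
\begin{equation}\label{birk}
\frac1{|F_n|}\sum_{g\in F_n}f(gy)\longrightarrow\E(f|\I)(y)
\end{equation}
in $L^1$, and also almost everywhere if $\{F_n\}$ is tempered. Every F\o lner sequence has a tempered subsequence.
\end{thm}

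A F\o lner sequence is \emph{pointwise good} if \eqref{birk} holds almost everywhere for every MDS and every $f\in L^1(\nu)$.

\begin{lem}\label{subsets}
Let $\{F_n\}$ be a pointwise good F\o lner sequence, and let $\emptyset\ne E_n\subseteq F_n$ with $|E_n|/|F_n|\to1$. Then $\{E_n\}$ is a pointwise good F\o lner sequence.
\end{lem}

\begin{proof}
The F\o lner property is clear. For $L>0$,
\[
\sum_{g\in F_n\setminus E_n}|f(gy)|\le L|F_n\setminus E_n|+\sum_{g\in F_n}(|f|-L)^+(gy).
\]
After division by $|F_n|$ the right side tends a.e.\ to $\E((|f|-L)^+|\I)$, which decreases to $0$ as $L\to\infty$.
\end{proof}

The following covering property is central to the paper. We call $\{F_n\}$ a \emph{Vitali sequence} with constant $V$ if, for every $A\in\FG$ and every map $n:A\to\N$, there is $C\subseteq A$ such that
\begin{equation}\label{vitali}
\text{the sets }F_{n(c)}c\ (c\in C)\text{ are pairwise disjoint and}\quad |A|\le V\sum_{c\in C}|F_{n(c)}|.
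\end{equation}

A \emph{family} is a collection $\mathbf D=\{d_F:F\in\FG\}\subseteq L^1(\nu)$; we set $d_\emptyset=0$. It is \emph{$G$-invariant} if $d_{Fg}(y)=d_F(gy)$ a.e., \emph{sub-additive} if $d_{E\cup F}\le d_E+d_F$ a.e.\ for disjoint $E,F$, and \emph{sup-additive} if $-\mathbf D$ is sub-additive. We discard invariant null sets freely, so that any countable collection of such relations holds everywhere. For a sub-additive $G$-invariant family define
\[
\overline d(y)=\limsup_F\frac{\E(d_F|\I)(y)}{|F|},\qquad
\nu(\mathbf D)=\limsup_F\frac1{|F|}\int d_F\,d\nu.
\]
The function $\overline d$ is measurable and invariant, with values in $[-\infty,\infty)$. It will be the limit in \eqref{limit}. Corollary \ref{formula} reconciles these definitions with those of \cite{DGZ}.

It is convenient to work with the non-negative sup-additive $G$-invariant family
\begin{equation}\label{reduce}
s_F(y)=\sum_{g\in F}d_{\{e\}}(gy)-d_F(y).
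\end{equation}
Let $\Phi$ be the set of functions $\varphi:\FG\to[0,\infty)$ with $\varphi(Fg)=\varphi(F)$ and $\varphi(E\cup F)\ge\varphi(E)+\varphi(F)$ for disjoint $E,F$. Put $\varphi(\emptyset)=0$ and
\[
\gamma(\varphi)=\liminf_F\frac{\varphi(F)}{|F|}\in[0,\infty].
\]
For any non-negative sup-additive $G$-invariant family $\mathbf S=\{s_F\}$, the functions $\varphi_y(F)=\E(s_F|\I)(y)$ and $\varphi_\nu(F)=\int s_F\,d\nu$ belong to $\Phi$, and we write
\[
\sigma(y)=\gamma(\varphi_y),\qquad\gamma(\mathbf S)=\gamma(\varphi_\nu).
\]
When $\mathbf S$ is given by \eqref{reduce},
\begin{equation}\label{dict}
\overline d=\E(d_{\{e\}}|\I)-\sigma,\qquad\nu(\mathbf D)=\int d_{\{e\}}\,d\nu-\gamma(\mathbf S).
\end{equation}
We shall often use the fact that $s_W\ge\sum_is_{B_i}$ for pairwise disjoint $B_i\subseteq W$. The symbols $\Pb$ and $\Ex$ refer to auxiliary random subsets of $G$, and never involve integration over $Y$.

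\section{Preparations}\label{prepa}

We begin with constant families, that is, with the class $\Phi$, and then turn to maximal inequalities.

Let $F\in\FG$. An \emph{$F$-packing} is a set $C\subseteq G$ such that the sets $Fc$, $c\in C$, are pairwise disjoint. Let $\kappa_F(W)$ be the largest cardinality of an $F$-packing $C$ with $FC\subseteq W$. The \emph{packing density} of $F$ is
\[
p(F)=\limsup_W\frac{|F|\,\kappa_F(W)}{|W|}\le1.
\]

\begin{lem}\label{pack}
Let $F\in\FG$.
\begin{enumerate}
\item We have $p(F)\ge|F|/|F^{-1}F|$, and $p(F)=1$ if $F$ is a tile.
\item There is a random $F$-packing $\Pi$ with $\Pb(g\in\Pi)=p(F)/|F|$ for all $g\in G$.
\item For every $\varphi\in\Phi$ we have $p(F)\varphi(F)/|F|\le\gamma(\varphi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A maximal $F$-packing $C\subseteq\Int_FW$ satisfies $\Int_FW\subseteq F^{-1}FC$. In a tiling by translates of $F$, each translate meeting $\Int_{FF^{-1}}W$ lies in $W$. Both claims now follow from \eqref{bdry}.

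(2) Choose a F\o lner sequence $\{W_j\}$ and $F$-packings $C_j$ with $FC_j\subseteq W_j$ and $|F||C_j|/|W_j|\to p(F)$. Let $w_j$ be uniformly distributed in $W_j$, and fix $f\in F$. Since $C_j\subseteq f^{-1}W_j$ and $|f^{-1}W_j\setminus gW_j|=o(|W_j|)$,
\[
\Pb(g\in C_jw_j^{-1})=\frac{|C_j\cap gW_j|}{|W_j|}\longrightarrow\frac{p(F)}{|F|}.
\]
The $F$-packings form a closed subset of $\{0,1\}^G$, so any weak limit point of the laws of $C_jw_j^{-1}$ will do.

(3) Take expectations in $\varphi(W)\ge|\Pi\cap\Int_FW|\,\varphi(F)$ and use \eqref{bdry}.
\end{proof}

In place of tilings we use random partitions. The construction is the familiar rule of the least random label (compare \cite{Br}). Fix $T\in\FG$, let $u_c$, $c\in G$, be independent and uniform on $[0,1]$, and put
\[
P_c=\Big\{z\in Tc:u_c=\min_{c'\in T^{-1}z}u_{c'}\Big\},\qquad P^T=P_e.
\]
Almost surely the sets $P_c\subseteq Tc$ are pairwise disjoint, and $P_c$ has the law of $P^Tc$. Hence every non-negative sup-additive $G$-invariant family satisfies
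\begin{equation}\label{cells}
s_F(y)\ge\sum_{c\in\Int_TF}f_T(cy),\qquad\text{where }f_T(y)=\Ex\,s_{P^T}(y)\ge0.
\end{equation}
Note that $f_T$ is a finite linear combination of the functions $s_B$, $B\subseteq T$.

\begin{prop}\label{const}
Let $\varphi\in\Phi$. Then $\Ex\,\varphi(P^T)\le\gamma(\varphi)$ for every $T\in\FG$, and $\Ex\,\varphi(P^{T_j})\to\gamma(\varphi)$ for every F\o lner sequence $\{T_j\}$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{cells}, applied to the constant family $\varphi$.

Each $z\in T$ lies in $P^T$ with probability $1/|T|$, so $\Ex|P^T|=1$. Let $k\in G$ and $b=|kT\setminus T|$. There are $|T|-b$ points $z$ with $z,kz\in T$. For each of them, both $z$ and $kz$ lie in $P^T$ with probability $1/|T^{-1}z\cup T^{-1}kz|=1/(|T|+b)$. Therefore $\Ex|kP^T\setminus P^T|=2b/(|T|+b)$, and
\[
\Ex\,b_K(P^T)\le2b_K(T)/|T|.
\]
Let $0<t<\gamma(\varphi)$. There are $K$ and $\eta$ such that $\varphi(F)\ge t|F|$ whenever $b_K(F)\le\eta|F|$. As $\varphi\ge0$, it follows that $\varphi(F)\ge t(|F|-b_K(F)/\eta)$ for all finite $F$. Thus
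\[
\Ex\,\varphi(P^{T_j})\ge t\Big(1-\frac{2b_K(T_j)}{\eta|T_j|}\Big)\longrightarrow t.\qedhere
\]
\end{proof}

The next lemma adapts the selection procedure of \cite{L}. The centres are drawn from random packings, which makes the selected sets exactly disjoint.

\begin{lem}\label{cover}
Let $\{F_n\}$ be tempered with constant $M$, and suppose that $p=\inf_np(F_n)>0$. Then $\{F_n\}$ is a Vitali sequence with constant $M+1/p$.
\end{lem}

\begin{proof}
Let $A\in\FG$ and $n:A\to\{1,\dots,N\}$. By Lemma \ref{pack} there are independent random $F_i$-packings $\Pi_i$ with $\Pb(g\in\Pi_i)\ge p/|F_i|$. For $i=N,N-1,\dots,1$ in turn, put
\[
A_i=\{a\in A:n(a)=i,\ F_ia\cap F_jC_j=\emptyset\text{ for }i<j\le N\},\qquad C_i=A_i\cap\Pi_i.
\]
The sets $F_ic$ with $c\in C_i$, $i\le N$, are pairwise disjoint. Let $X=\sum_i|F_i||C_i|$ be their total size. Since $A_i$ is independent of $\Pi_i$, we have $\Ex X\ge p\,\Ex\sum_i|A_i|$. A point of $A\setminus\bigcup_iA_i$ lies in $\bigcup_{i<j}F_i^{-1}F_jC_j$ for some $j$, so $|A|\le\sum_i|A_i|+MX$. Hence $|A|\le(M+1/p)\Ex X$, and some outcome satisfies \eqref{vitali}.
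\end{proof}

The passage from a covering property to a maximal inequality is the usual one; compare \cite{AK} and \cite[Lemma 3.5]{DGZ}.

\begin{lem}\label{max}
Let $\{F_n\}$ be a Vitali sequence with constant $V$, and let $\mathbf S$ be a non-negative sup-additive $G$-invariant family. Then, for $\alpha>0$,
\[
\nu\Big(\sup_n\frac{s_{F_n}}{|F_n|}>\alpha\Big)\le\frac V\alpha\,\gamma(\mathbf S).
\]
\end{lem}

\begin{proof}
Put $Y_N=\{\max_{n\le N}s_{F_n}/|F_n|>\alpha\}$ and $H=\bigcup_{n\le N}F_n$. Given $W\in\FG$ and $y\in Y$, let $A=\{g\in\Int_HW:gy\in Y_N\}$. For $a\in A$ choose $n(a)\le N$ with $s_{F_{n(a)}a}(y)>\alpha|F_{n(a)}|$. These sets $F_{n(a)}a$ lie in $W$, so \eqref{vitali} gives $|A|\le Vs_W(y)/\alpha$. Integrating over $y$,
\[
|\Int_HW|\,\nu(Y_N)\le\frac V\alpha\int s_W\,d\nu.
\]
Divide by $|W|$, take the inferior limit in $W$, and let $N\to\infty$.
\end{proof}

For sets which pack badly we need a substitute. Let $F\in\FG$ and $0<\delta<1$. Let $\Pi$ contain each element of $G$ independently with probability $\delta/|F|$, and define the random set
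\begin{equation}\label{trim}
F^\delta=F\setminus F(\Pi\setminus\{e\}).
\end{equation}
A point $z\in F$ survives exactly when $\Pi$ misses $F^{-1}z\setminus\{e\}$. So
\begin{equation}\label{theta}
\Pb(z\in F^\delta)=(1-\delta/|F|)^{|F|-1}\ge1-\delta\qquad\text{for every }z\in F.
\end{equation}
If $z\in F^\delta$ and $kz\in F\setminus F^\delta$, then $\Pi$ meets $F^{-1}kz\setminus F^{-1}z$, an event of probability at most $\delta|kF\setminus F|/|F|$. There are $|kF\setminus F|$ points $z\in F$ with $kz\notin F$. Summing over $z$ and $k$ gives
\begin{equation}\label{trimb}
\Ex\,b_K(F^\delta)\le2b_K(F).
\end{equation}

The maximal inequality for these sets controls a sum over $n$, and not just a supremum.

\begin{lem}\label{summax}
Let $\{F_n\}$ be tempered with constant $M$, and let $\mathbf S$ be a non-negative sup-additive $G$-invariant family. For $0<\delta<1$ and $\alpha>0$ put
\[
w_n(y)=\Ex\Big(\frac{s_{F_n^\delta}(y)}{|F_n|}-\alpha\Big)^+.
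\]
Then
\[
\nu\Big(\sum_nw_n>\alpha\Big)\le\frac{\max\{M,1/\delta\}}\alpha\,\gamma(\mathbf S).
\]
\end{lem}

\begin{proof}
Put $Y_N=\{\sum_{n\le N}w_n>\alpha\}$ and $H=\bigcup_{n\le N}F_n$. Fix $W$ and $y$, and let $A=\{g\in\Int_HW:gy\in Y_N\}$. As in the last proof, it suffices to show that
\begin{equation}\label{goal}
|A|\le\max\{M,1/\delta\}\,s_W(y)/\alpha.
\end{equation}

Let $\Pi_1,\dots,\Pi_N$ be random sets for which the events $\{g\in\Pi_n\}$ are all independent and have probability $\delta/|F_n|$. The set
\[
B_{n,g}=F_ng\setminus F_n(\Pi_n\setminus\{g\})
\]
has the law of $F_n^\delta g$. For $n=N,\dots,1$ in turn, put
\begin{align*}
A_n&=\{g\in A:F_ng\cap F_mC_m=\emptyset\text{ for }n<m\le N\},\\
C_n&=\{g\in A_n\cap\Pi_n:s_{B_{n,g}}(y)>\alpha|F_n|\}.
\end{align*}
The sets $B_{n,g}$ with $g\in C_n$ lie in $W$. They are pairwise disjoint: for equal $n$ by the definition of $B_{n,g}$, and for different $n$ by that of $A_n$. Hence $s_W(y)\ge\alpha X+Z$, where
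\[
X=\sum_n|F_n||C_n|,\qquad Z=\sum_n\sum_{g\in A_n\cap\Pi_n}\big(s_{B_{n,g}}(y)-\alpha|F_n|\big)^+.
\]
For fixed $n$ and $g$, the event $\{g\in A_n\}$, the event $\{g\in\Pi_n\}$ and the set $B_{n,g}$ are independent. With $A_*=\bigcap_nA_n$ we obtain
\[
\Ex Z=\delta\sum_{g\in A}\sum_{n\le N}\Pb(g\in A_n)\,w_n(gy)\ge\delta\alpha\,\Ex|A_*|.
\]
Also $A\setminus A_*\subseteq\bigcup_m\bigcup_{n<m}F_n^{-1}F_mC_m$, so $|A|\le|A_*|+MX$. Therefore $|A|\le\Ex Z/(\delta\alpha)+M\,\Ex X$, which implies \eqref{goal}.
\end{proof}

\section{The limit behavior of the family}\label{super}

We now show that $s_F$ differs from $\sigma|F|$ by a boundary term and an error of small mean. The error is additive on one side and sup-additive on the other. No F\o lner sequence appears in the statement.

\begin{thm}\label{compare}
Let $\mathbf S$ be a non-negative sup-additive $G$-invariant family, let $L,\epsilon>0$, and write $\sigma_L=\min\{\sigma,L\}$.
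\begin{enumerate}
\item We have $\int\sigma\,d\nu=\gamma(\mathbf S)$.
\item There are $K\in\FG$ and a measurable $h\ge0$ with $\int h\,d\nu<\epsilon$ such that, for all finite $F$,
\begin{equation}\label{lower}
s_F(y)\ge\sigma_L(y)|\Int_KF|-\sum_{g\in F}h(gy).
\end{equation}
\item If $\sigma\le L$, there are $K\in\FG$ and a non-negative sup-additive $G$-invariant family $\mathbf R=\{r_F\}$ with $\gamma(\mathbf R)<\epsilon$ such that, for all finite $F$,
\begin{equation}\label{upper}
s_F(y)\le\sigma(y)|K^{-1}F|+r_F(y).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\{T_j\}$ be a F\o lner sequence and let $f_T$ be as in \eqref{cells}. Then $\E(f_T|\I)(y)=\Ex\,\varphi_y(P^T)$. By Proposition \ref{const},
\begin{equation}\label{condf}
0\le\E(f_{T_j}|\I)\le\sigma\qquad\text{and}\qquad\E(f_{T_j}|\I)\to\sigma\quad\text{a.e.}
\end{equation}
By Fatou's lemma, $\int f_{T_j}\,d\nu\to\int\sigma\,d\nu$. On the other hand, Proposition \ref{const} gives $\int f_{T_j}\,d\nu=\Ex\,\varphi_\nu(P^{T_j})\to\gamma(\mathbf S)$.

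(2) By \eqref{condf} there is $T$ with $\int(\sigma_L-\E(f_T|\I))^+d\nu<\epsilon/2$. By the mean ergodic theorem there is $Q\in\FG$ such that $f(y)=|Q|^{-1}\sum_{q\in Q}f_T(qy)$ is within $\epsilon/2$ of $\E(f_T|\I)$ in $L^1$. Put $h=(\sigma_L-f)^+$ and $K=TQ\cup\{e\}$, so that $\int h\,d\nu<\epsilon$.

For each $q\in Q$ we have $q\Int_KF\subseteq\Int_TF$, and \eqref{cells} gives $s_F(y)\ge\sum_{g\in\Int_KF}f_T(qgy)$. Averaging over $q$,
\[
s_F(y)\ge\sum_{g\in\Int_KF}f(gy)\ge\sum_{g\in\Int_KF}\big(\sigma_L(y)-h(gy)\big).
\]
As $\Int_KF\subseteq F$, this proves \eqref{lower}.

(3) Take $K$ and $h$ from (2), and define
\[
r_W(y)=\max\sum_i\big(s_{B_i}(y)-\sigma(y)|K^{-1}B_i|\big),
\]
the maximum being over all collections of pairwise disjoint subsets $B_i$ of $W$, including the empty collection. Then $0\le r_W\le s_W$, the family $\mathbf R$ is sup-additive and $G$-invariant, and \eqref{upper} holds.

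Given such a collection, let $U=W\setminus\bigcup_iB_i$. Then $\Int_KU=\Int_KW\setminus\bigcup_iK^{-1}B_i$. Applying \eqref{lower} to $U$,
\[
s_W(y)-\sum_is_{B_i}(y)\ge s_U(y)\ge\sigma(y)\Big(|\Int_KW|-\sum_i|K^{-1}B_i|\Big)-\sum_{g\in W}h(gy).
\]
Consequently
\[
r_W(y)\le s_W(y)-\sigma(y)|\Int_KW|+\sum_{g\in W}h(gy).
\]
Integrate, divide by $|W|$ and take the inferior limit in $W$. By (1) the first two terms cancel, leaving $\gamma(\mathbf R)\le\int h\,d\nu<\epsilon$.
\end{proof}

\begin{cor}\label{half}
Along every pointwise good F\o lner sequence, $\liminf_ns_{F_n}/|F_n|\ge\sigma$ a.e. Hence $\limsup_nd_{F_n}/|F_n|\le\overline d$ a.e.\ for every sub-additive $G$-invariant family.
\end{cor}

\begin{proof}
By \eqref{lower}, the inferior limit is at least $\sigma_L-\E(h|\I)$, where $\E(h|\I)\ge0$ has integral less than $\epsilon$. Let $\epsilon\to0$ and then $L\to\infty$. The second claim follows from \eqref{reduce} and \eqref{dict}.
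\end{proof}

\begin{cor}\label{formula}
Let $\mathbf D$ be a sub-additive $G$-invariant family. Then $\int\overline d\,d\nu=\nu(\mathbf D)$. If $G$ has a F\o lner sequence of tiles, then
\[
\overline d=\inf_{T\in\mathcal T_G}\frac{\E(d_T|\I)}{|T|}\quad\text{a.e.},\qquad
\nu(\mathbf D)=\inf_{T\in\mathcal T_G}\frac1{|T|}\int d_T\,d\nu.
\]
\end{cor}

\begin{proof}
The first claim follows from \eqref{dict} and Theorem \ref{compare}(1). For $\varphi\in\Phi$, Lemma \ref{pack} gives $\sup_{T\in\mathcal T_G}\varphi(T)/|T|\le\gamma(\varphi)$, and a F\o lner sequence of tiles gives the reverse inequality. Apply this to $\varphi_y$ and $\varphi_\nu$.
\end{proof}

\section{The main results}\label{techn}

Our first theorem characterizes pointwise convergence.

\begin{thm}\label{main}
For a F\o lner sequence $\{F_n\}$ of $G$ the following are equivalent.
\begin{enumerate}
\item $\{F_n\}$ is a Vitali sequence.
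\item For every MDS and every sub-additive $G$-invariant family $\mathbf D$,
\[
\lim_{n\to\infty}\frac1{|F_n|}d_{F_n}(y)=\overline d(y)
\]
for $\nu$-a.e.\ $y$, and also in $L^1$ if $\nu(\mathbf D)>-\infty$.
\item For every ergodic MDS and every sub-additive $G$-invariant family with $0\le d_F\le|F|$, the sequence $d_{F_n}/|F_n|$ converges a.e.
\item There is $V<\infty$ such that, for every MDS, every non-negative sup-additive $G$-invariant family $\mathbf S$ and every $\alpha>0$,
\[
\nu\Big(\sup_n\frac{s_{F_n}}{|F_n|}>\alpha\Big)\le\frac V\alpha\liminf_{n\to\infty}\frac1{|F_n|}\int s_{F_n}\,d\nu.
\]
\end{enumerate}
\end{thm}

The second characterizes mean convergence. It also shows that for tempered sequences the only obstruction to pointwise convergence is already visible on constants.

\begin{thm}\label{packing}
For a F\o lner sequence $\{F_n\}$ of $G$ the following are equivalent.
\begin{enumerate}
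\item $p=\inf_np(F_n)>0$.
\item For every MDS and every sub-additive $G$-invariant family with $\nu(\mathbf D)>-\infty$, we have $d_{F_n}/|F_n|\to\overline d$ in $L^1$.
\item For every sub-additive $G$-invariant family of constants, $d_{F_n}/|F_n|$ converges in $[-\infty,\infty)$.
\end{enumerate}
If $\{F_n\}$ is tempered with constant $M$, these conditions are equivalent to those of Theorem \ref{main}, and one may take $V=M+1/p$.
\end{thm}

The third requires no packing assumption, and so applies to every countably infinite amenable group.

\begin{thm}\label{allgroups}
Let $\{F_n\}$ be a tempered F\o lner sequence of $G$, and let $\mathbf D$ be a sub-additive $G$-invariant family.
\begin{enumerate}
\item For each $0<\delta<1$, the random subsets $F_n^\delta\subseteq F_n$ defined in \eqref{trim} satisfy
\[
\lim_{n\to\infty}\frac{\Ex\,d_{F_n^\delta}(y)}{\Ex|F_n^\delta|}=\overline d(y)\qquad\text{for $\nu$-a.e.\ }y.
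\]
\item There are non-empty sets $E_n\subseteq F_n$, depending on $\mathbf D$ but not on $y$, such that $|E_n|/|F_n|\to1$ and
\[
\lim_{n\to\infty}\frac1{|E_n|}d_{E_n}(y)=\overline d(y)\qquad\text{for $\nu$-a.e.\ }y.
\]
\end{enumerate}
If $\nu(\mathbf D)>-\infty$, both limits also hold in $L^1$.
\end{thm}

We first construct the counterexamples needed for the converse implications.

\begin{lem}\label{badconst}
Let $\{F_n\}$ be a F\o lner sequence with $\inf_np(F_n)=0$, and let $\epsilon>0$. There is $\varphi\in\Phi$ with $\varphi(F)\le|F|$ for all $F$, such that $\varphi(F_n)=|F_n|$ for infinitely many $n$ and $\varphi(F_n)\le\epsilon|F_n|$ for infinitely many $n$.
\end{lem}

\begin{proof}
Each $p(F_n)$ is positive, so $\liminf_np(F_n)=0$. Choose inductively $n_1<m_1<n_2<m_2<\cdots$ as follows. Take $n_k$ with $p(F_{n_k})<2^{-k}\epsilon$ and $|F_{n_k}|>|F_{m_j}|$ for all $j<k$. Then take $m_k$ so large that
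\[
|F_{n_j}|\,\kappa_{F_{n_j}}(F_{m_k})\le2^{-j}\epsilon|F_{m_k}|\qquad\text{for all }j\le k.
\]
Let $\varphi(W)$ be the largest size of a subset of $W$ which is a disjoint union of right translates of sets from $\{F_{n_j}:j\in\N\}$. Then $\varphi\in\Phi$ and $\varphi(F_{n_k})=|F_{n_k}|$. No translate of $F_{n_j}$ with $j>k$ fits in $F_{m_k}$, so $\varphi(F_{m_k})\le\epsilon|F_{m_k}|$.
\end{proof}

\begin{prop}\label{bad}
Let $\{F_n\}$ be a F\o lner sequence which is not a Vitali sequence, and let $\epsilon>0$. There are an ergodic MDS and a sup-additive $G$-invariant family with $0\le s_F\le|F|$ such that
\[
\limsup_{n\to\infty}\frac{s_{F_n}}{|F_n|}=1\quad\text{a.e.},\qquad
\liminf_{n\to\infty}\frac1{|F_n|}\int s_{F_n}\,d\nu\le\epsilon.
\]
\end{prop}

\begin{proof}
By Lemma \ref{badconst} we may assume that $p=\inf_np(F_n)>0$.

No tail $\{F_n:n\ge k\}$ is a Vitali sequence. Indeed, given $n:A\to\N$, one of the $k$ sets $\{n(a)=1\},\dots,\{n(a)=k-1\},\{n(a)\ge k\}$ has at least $|A|/k$ elements. Moreover a maximal $F_i$-packing $C$ in a finite set $A'$ satisfies $|A'|\le|F_i|^2|C|$. So a constant $V$ for the tail would give the constant $k\max\{V,|F_1|,\dots,|F_{k-1}|\}$ for the whole sequence.

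Hence for each $k$ there are $A_k\in\FG$ and $n_k:A_k\to\{k,k+1,\dots\}$ such that every pairwise disjoint collection of the sets $B_{k,a}=F_{n_k(a)}a$, $a\in A_k$, has total size at most $2^{-k}\epsilon p|A_k|$.

Let $Y$ be the space of sequences $y=(y_k)_{k\in\N}$ of subsets of $G$. Let $\nu$ make the events $\{g\in y_k\}$ independent, with probability $1/|A_k|$, and let $gy=(y_kg^{-1})_k$. This is a Bernoulli shift, so it is ergodic. Call the sets $B_{k,a}c$, with $a\in A_k$ and $c\in y_k$, \emph{active of level $k$} for $y$. Let $s_F(y)$ be the largest total size of a pairwise disjoint collection of active subsets of $F$. Define $s_F^{(k)}(y)$ in the same way using level $k$ only. A set $B$ is active for $gy$ exactly when $Bg$ is active, of the same level, for $y$. So all these families are $G$-invariant and sup-additive, with values in $[0,|F|]$, and $s_F\le\sum_ks_F^{(k)}$.

If $a\in A_k$ and $a^{-1}\in y_k$, then $F_{n_k(a)}$ is itself active. The events $\{y_k\cap A_k^{-1}\ne\emptyset\}$ are independent and have probability $1-(1-1/|A_k|)^{|A_k|}\ge1/2$. Almost surely infinitely many of them occur. As $n_k(a)\ge k$, this gives $s_{F_n}(y)=|F_n|$ for infinitely many $n$.

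Next let $Q_k=\bigcup_{a\in A_k}B_{k,a}$. If $B_{k,a}c\subseteq W$, then $c\in Q_k^{-1}W$. Grouping the members of a disjoint collection according to $c$, we find
\[
s_W^{(k)}(y)\le2^{-k}\epsilon p\,|A_k|\,|y_k\cap Q_k^{-1}W|,
\qquad\text{so}\qquad
\int s_W^{(k)}\,d\nu\le2^{-k}\epsilon p\,|Q_k^{-1}W|.
\]
Thus the function $\varphi^{(k)}(W)=\int s_W^{(k)}\,d\nu$ has $\gamma(\varphi^{(k)})\le2^{-k}\epsilon p$. By Lemma \ref{pack}(3), $\varphi^{(k)}(F_n)\le2^{-k}\epsilon|F_n|$ for all $n$. Summing over $k$ gives $\int s_{F_n}\,d\nu\le\epsilon|F_n|$.
\end{proof}

One reduction is used repeatedly below. An upper bound in terms of $\sigma$ is vacuous where $\sigma=\infty$. Multiplying $\mathbf S$ by the indicator of the invariant set $\{\sigma\le L\}$ leaves $\sigma$ unchanged on that set and makes it zero elsewhere. So in proving almost everywhere upper bounds we may assume that $\sigma\le L$, and use Theorem \ref{compare}(3).

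\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{max} shows that (1) implies (4), and (2) clearly implies (3).

\medskip\noindent{\bf Step One: (1) implies pointwise convergence.}
Applied to the family $\sum_{g\in F}|f(gy)|$, Lemma \ref{max} is the weak type $(1,1)$ inequality for the ergodic averages along $\{F_n\}$. The convergence \eqref{birk} holds a.e.\ for bounded invariant functions and for the functions $u\circ g-u$ with $u$ bounded, and these span a dense subspace of $L^1$. By the Banach principle, $\{F_n\}$ is pointwise good.

Define $\mathbf S$ by \eqref{reduce}. By \eqref{dict} and Corollary \ref{half}, it remains to show that $\limsup_ns_{F_n}/|F_n|\le\sigma$ a.e. Assume $\sigma\le L$, let $\alpha,\epsilon>0$, and take $K$ and $\mathbf R$ from Theorem \ref{compare}(3). Since $|K^{-1}F_n|/|F_n|\to1$, Lemma \ref{max} gives
\[
\nu\Big(\limsup_n\frac{s_{F_n}}{|F_n|}>\sigma+\alpha\Big)
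\le\nu\Big(\sup_n\frac{r_{F_n}}{|F_n|}>\alpha\Big)\le\frac{V\epsilon}\alpha.
\]
Let $\epsilon\to0$ and then $\alpha\to0$.

\medskip\noindent{\bf Step Two: (1) implies convergence in $L^1$.}
Suppose $\nu(\mathbf D)>-\infty$, so that $\gamma(\mathbf S)<\infty$. The argument of Step One applies to any non-negative sup-additive $G$-invariant family. For the constant family $\varphi_\nu$ it gives
\[
\frac1{|F_n|}\int s_{F_n}\,d\nu\longrightarrow\gamma(\mathbf S)=\int\sigma\,d\nu.
\]
The non-negative functions $s_{F_n}/|F_n|$ converge to $\sigma$ a.e., so by Scheff\'e's lemma they converge in $L^1$. The additive term in \eqref{reduce} is covered by Theorem \ref{lind}.

\medskip\noindent{\bf Step Three: each of (3) and (4) implies (1).}
Suppose that (1) fails, and take $\mathbf S$ from Proposition \ref{bad} with $\epsilon<1$. If $s_{F_n}/|F_n|$ converged a.e., its limit would be $1$, and its integral would tend to $1$ by bounded convergence. So $d_F=|F|-s_F$ violates (3). With $\alpha=1/2$, condition (4) would give $1\le2V\epsilon$, which is false for small $\epsilon$.
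\end{proof}

\begin{proof}[Proof of Theorem \ref{packing}]
Assume (1). Every subsequence of $\{F_n\}$ has a tempered subsequence, which is a Vitali sequence by Lemma \ref{cover}. Theorem \ref{main} applies to it, and the limit $\overline d$ does not depend on the subsequence. This proves (2) and (3). If (1) fails, take $\varphi$ from Lemma \ref{badconst} with $\epsilon=1/2$; then $d_F=|F|-\varphi(F)$ violates both (2) and (3).

Finally, condition (2) of Theorem \ref{main} implies the present condition (3). For tempered sequences the converse, with the stated constant, follows from Lemmas \ref{cover} and \ref{max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allgroups}]
Let $M$ be the constant of temperedness, and define $\mathbf S$ by \eqref{reduce}.

\medskip\noindent{\bf Step One: proof of (1).}
Let $\theta_n\ge1-\delta$ be the probability in \eqref{theta} for $F=F_n$. It is the same for all points of $F_n$. Hence $\Ex|F_n^\delta|=\theta_n|F_n|$, and for every function $f$,
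\begin{equation}\label{additive}
\frac{\Ex\sum_{g\in F_n^\delta}f(gy)}{\Ex|F_n^\delta|}=\frac1{|F_n|}\sum_{g\in F_n}f(gy).
\end{equation}
By Theorem \ref{lind} it therefore suffices to show that $a_n=\Ex\,s_{F_n^\delta}/(\theta_n|F_n|)$ converges to $\sigma$.

Take expectations in \eqref{lower} with $F=F_n^\delta$. By \eqref{bdry}, \eqref{trimb} and \eqref{additive}, we get $\liminf_na_n\ge\sigma_L-\E(h|\I)$ a.e. As in Corollary \ref{half}, it follows that $\liminf_na_n\ge\sigma$ a.e.

For the upper bound assume $\sigma\le L$, let $\alpha,\epsilon>0$, and take $K$ and $\mathbf R$ from Theorem \ref{compare}(3). Put $w_n=\Ex(r_{F_n^\delta}/|F_n|-\alpha)^+$. By Lemma \ref{summax},
\begin{equation}\label{summable}
\nu\Big(\sum_nw_n=\infty\Big)\le\max\{M,1/\delta\}\,\frac\epsilon\alpha.
\end{equation}
By \eqref{upper}, \eqref{bdry} and \eqref{trimb},
\[
\Ex\,s_{F_n^\delta}\le\sigma\theta_n|F_n|+2Lb_K(F_n)+(\alpha+w_n)|F_n|.
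\]
So $\limsup_na_n\le\sigma+\alpha/(1-\delta)$ wherever $\sum_nw_n<\infty$. Letting $\epsilon\to0$ and then $\alpha\to0$ gives $a_n\to\sigma$ a.e. The same result for the constant family $\varphi_\nu$ says that $\int a_n\,d\nu\to\gamma(\mathbf S)=\int\sigma\,d\nu$. When this is finite, Scheff\'e's lemma gives convergence in $L^1$.

\medskip\noindent{\bf Step Two: deleting a fixed proportion.}
We claim that, for each $\delta\in(0,1)$ and $\alpha>0$,
\begin{equation}\label{complete}
\sum_n\Pb\Big(s_{F_n^\delta}(y)>(\sigma(y)+3\alpha)|F_n|\Big)<\infty\qquad\text{for $\nu$-a.e.\ }y.
\end{equation}
Again assume $\sigma\le L$, and keep the notation above. For large $n$,
\[
\sigma|K^{-1}F_n^\delta|\le\sigma|K^{-1}F_n|\le(\sigma+\alpha)|F_n|.
\]
The event in \eqref{complete} then forces $r_{F_n^\delta}(y)>2\alpha|F_n|$, so it has probability at most $w_n(y)/\alpha$. Since $\epsilon$ is arbitrary in \eqref{summable}, the claim follows.

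By \eqref{theta} and Markov's inequality, the event $|F_n\setminus F_n^\delta|\le2\delta|F_n|$ has probability at least $1/2$. Choose random sets $\widetilde F_n$ with the law of $F_n^\delta$ conditioned on this event. Conditioning at most doubles the probabilities in \eqref{complete}. By the Borel--Cantelli lemma and Fubini's theorem, almost every outcome satisfies
\[
\limsup_n\frac{s_{\widetilde F_n}}{|F_n|}\le\sigma\quad\nu\text{-a.e.},\qquad
\limsup_n\frac{\varphi_\nu(\widetilde F_n)}{|F_n|}\le\gamma(\mathbf S),
\]
the second inequality being the first one for the constant family $\varphi_\nu$. Fix such an outcome for $\delta=2^{-j-1}$, $j\in\N$, and call it $\{E_n^{(j)}:n\in\N\}$. Then $|E_n^{(j)}|\ge(1-2^{-j})|F_n|$ for all $n$.

\medskip\noindent{\bf Step Three: proof of (2).}
Choose $N_1<N_2<\cdots$ so that
\[
\nu\Big(\sup_{n\ge N_j}\frac{s_{E_n^{(j)}}}{|F_n|}>\sigma+\frac1j\Big)<2^{-j},\qquad
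\sup_{n\ge N_j}\frac{\varphi_\nu(E_n^{(j)})}{|F_n|}\le\gamma(\mathbf S)+\frac1j.
\]
Put $E_n=F_n$ for $n<N_1$, and $E_n=E_n^{(j)}$ for $N_j\le n<N_{j+1}$. Then $|E_n|/|F_n|\to1$, and the Borel--Cantelli lemma gives $\limsup_ns_{E_n}/|E_n|\le\sigma$ a.e. By Lemma \ref{subsets}, $\{E_n\}$ is a pointwise good F\o lner sequence. Corollary \ref{half} now yields $s_{E_n}/|E_n|\to\sigma$, and hence $d_{E_n}/|E_n|\to\overline d$, almost everywhere. Finally, $\limsup_n|E_n|^{-1}\int s_{E_n}\,d\nu\le\int\sigma\,d\nu$. When the right side is finite, the lemmas of Fatou and Scheff\'e give convergence in $L^1$.
\end{proof}

\begin{rem}\label{open}
By Theorems \ref{lind} and \ref{packing}, $G$ has a F\o lner sequence along which Kingman's theorem holds for all families at once if and only if it has one with $\inf_np(F_n)>0$. The same condition is needed even for constant families. We do not know whether every countable amenable group satisfies it. It is a weak form of the question whether every such group has a F\o lner sequence of tiles, which is still open; see \cite{OW,W,CMR}.
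\end{rem}

\section{Applications of the main results}\label{appli}

\subsection{The case of tiling sequences and Tempelman sequences}

\begin{thm}\label{tiles}
Let $\{F_n\}$ be a F\o lner sequence of $G$ which either satisfies the Tempelman condition, or is tempered and consists of tiles. Then, for every sub-additive $G$-invariant family $\mathbf D$, the sequence $d_{F_n}/|F_n|$ converges a.e.\ to the invariant function $\overline d$, whose integral is $\nu(\mathbf D)$. If $\nu(\mathbf D)>-\infty$, it also converges in $L^1$. In the case of tiles,
\[
\overline d=\inf_{T\in\mathcal T_G}\frac1{|T|}\E(d_T|\I),
\]
and the maximal inequality of Theorem \ref{main}(4) holds with $V=M+1$, where $M$ is the constant of temperedness.
\end{thm}

\begin{proof}
In both cases the sequence is tempered, and $\inf_np(F_n)>0$ by Lemma \ref{pack}(1). Apply Theorem \ref{packing} and Corollary \ref{formula}.
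\end{proof}

This contains \cite[Theorems 5.3 and 5.4]{DGZ}. It also turns the superior limit in \cite[Theorem 4.1]{DGZ} into a limit and removes the assumption of bi-invariance there. Weiss \cite{W} proved that solvable groups and residually finite amenable groups have F\o lner sequences of tiles, so Theorem \ref{tiles} applies to all of them. One example is the lamplighter group, which has no F\o lner sequence satisfying the Tempelman condition \cite{L}.

\subsection{The case of $G=\Z$: a tempered sequence}

Intervals below are intervals of integers. Put
\[
B_k=[0,k^2-1]\cup\{k^2,2k^2,\dots,k^3\}.
\]
This is a F\o lner sequence with $|B_k|\le2k^2$ and $B_k-B_k=[-k^3,k^3]$. Distinct points of a $B_k$-packing are therefore more than $k^3$ apart, and $p(B_k)\le2/k$. Let $\{F_n\}$ be any tempered subsequence. By Theorem \ref{packing}, both Kingman's theorem and the inequality of Theorem \ref{main}(4) fail along $\{F_n\}$. In particular, the deletion in Theorem \ref{allgroups}(2) cannot be omitted.

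The weakest of the inequalities conjectured in \cite[Remark 3.6]{DGZ} has $\sup_F|F|^{-1}\int s_F\,d\nu$ in place of the inferior limit. It fails as well, whatever the constant.

\begin{prop}
For this sequence $\{F_n\}$ and each $m\in\N$, there are an MDS and a non-negative sup-additive invariant family such that $\sup_ns_{F_n}/|F_n|=1$ everywhere, while $\int s_F\,d\nu\le2|F|/m$ for all $F$.
\end{prop}

\begin{proof}
Choose terms $B_{k_1},\dots,B_{k_m}$ of $\{F_n\}$ with $k_1\ge7m^2$ and $k_{i+1}\ge k_i^2$. Let $\Z$ act trivially on $Y=\{1,\dots,m\}$ with the uniform measure, and put $s_F(i)=|B_{k_i}|\,\kappa_{B_{k_i}}(F)$. The first assertion is clear.

Given $F$, let $U_i\subseteq F$ be a disjoint union of translates of $B_{k_i}$ with $|U_i|=s_F(i)$. Let $i<j$, and write $k=k_i$, $l=k_j$. An interval of length $l^2$ meets at most $l^2/k^3+2\le3l^2/k^3$ of the translates forming $U_i$. So a translate of $B_l$ contains at most $6l^2/k+l\le7|B_l|/k$ points of $U_i$. It follows that $|U_i\cap U_j|\le7|F|/k_1\le|F|/m^2$, and
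\[
\sum_i|U_i|\le|F|+\sum_{i<j}|U_i\cap U_j|\le2|F|.\qedhere
\]
\end{proof}

\subsection{The case of $G=\Z$: a pointwise good sequence of tiles}

Finally we show that temperedness in Theorems \ref{packing} and \ref{tiles} cannot be replaced by the validity of Birkhoff's theorem.

\begin{thm}
There is a pointwise good F\o lner sequence $\{F_n\}$ of $\Z$, in which each $F_n$ tiles $\Z$ along the subgroup $|F_n|\Z$, and which is not a Vitali sequence. Consequently $d_{F_n}/|F_n|$ has a limit for every constant sub-additive invariant family, but fails to converge a.e.\ for some sub-additive invariant family with $0\le d_F\le|F|$.
\end{thm}

\begin{proof}
Fix $k\ge2$, and put $m=k+2$ and $N=k4^{m+1}$. For $1\le i\le2m$ let $x_i=\lceil i/2\rceil N-2^i$. Let $T_k$ be obtained from $[0,N-1]$ by replacing each point $N-2^i$ with $x_i$. Then $T_k$ is a complete system of residues modulo $N$. We claim that
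\begin{equation}\label{diff}
t\in T_k-T_k\qquad\text{whenever }0<t\le(k+1)N\text{ and }N\nmid t.
\end{equation}
The points $x_i$ with $i$ odd start below $N$, increase in steps smaller than $N$, and end above $(k+1)N$. The same is true for $i$ even. So $[t,t+N-1]$ contains points $x_i,x_j$ with $i\ne j$. If $t\notin T_k-T_k$, then $x_i-t=N-2^a$ and $x_j-t=N-2^b$ for some $1\le a,b\le2m$. Hence $2^a+2^j\equiv2^b+2^i\pmod N$. Both sides lie between $0$ and $N$, so they are equal. As $i\ne j$, this forces $a=i$, and then $N\mid t$. This proves \eqref{diff}.

The sets $H_k=T_k+[0,k-1]$ differ from $[0,N-1]$ in $O(k^2)=o(N)$ points, so they form a F\o lner sequence. Choose an infinite set $\mathcal K$ such that $\{H_k:k\in\mathcal K\}$ is tempered. Let $\{F_n\}$ list the sets
\[
T_k,\ T_k+1,\ \dots,\ T_k+(k-1)\qquad(k\in\mathcal K)
\]
in order of increasing $k$. Each of them tiles along $N\Z$, lies in $H_k$, and has $(1-o(1))|H_k|$ elements. Repeating each term of a pointwise good sequence finitely often leaves it pointwise good. By Theorem \ref{lind} and Lemma \ref{subsets}, $\{F_n\}$ is a pointwise good F\o lner sequence.

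Now let $k\in\mathcal K$ and $A=[0,kN-1]$. For $a\in A$ choose $j(a)\in[0,k-1]$ such that $c(a)=a+j(a)$ satisfies
\[
c(a)\equiv\lfloor a/N\rfloor\pmod k.
\]
Assign to $a$ the term $T_k+j(a)$ of our sequence; its translate by $a$ is $T_k+c(a)$. Suppose that $T_k+c(a)$ and $T_k+c(a')$ are disjoint. By \eqref{diff}, $c(a)-c(a')$ is a non-zero multiple of $N$. Since $k\mid N$, it follows that $\lfloor a/N\rfloor=\lfloor a'/N\rfloor$. Thus $|c(a)-c(a')|<N+k$, and so $|c(a)-c(a')|=N$. No three integers are pairwise at distance $N$. Every disjoint subcollection therefore has total size at most $2N=2|A|/k$, and $\{F_n\}$ is not a Vitali sequence. The last assertion follows from Theorems \ref{packing} and \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} M. A. Akcoglu and U. Krengel, \emph{Ergodic theorems for superadditive processes}, J. Reine Angew. Math. \textbf{323} (1981), 53--67.

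\bibitem{As} K. A. Astbury, \emph{Amarts indexed by directed sets}, Ann. Probab. \textbf{6} (1978), 267--278.

\bibitem{BI} R. Brice\~no and G. Iommi, \emph{Ergodic theorems for set maps under weak forms of additivity}, arXiv:2501.14581.

\bibitem{Br} A. Z. Broder, \emph{On the resemblance and containment of documents}, Compression and Complexity of Sequences 1997, IEEE, 21--29.

\bibitem{CMR} P. Cecchi Bernales, E. Molina and C. Rivas, \emph{Extensions of congruent monotileable (and amenable) groups}, arXiv:2611.34879.

\bibitem{DGZ} A. H. Dooley, V. Ya. Golodets and G. H. Zhang, \emph{Sub-additive ergodic theorems for countable amenable groups}, J. Funct. Anal. \textbf{267} (2014), 1291--1320. Statement numbers refer to arXiv:1310.1198.

\bibitem{KL} D. Kerr and H. Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer, 2016.

\bibitem{K} J. F. C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

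\bibitem{Kr} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem{L} E. Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. \textbf{146} (2001), 259--295.

\bibitem{Ng} X.-X. Nguyen, \emph{Ergodic theorems for subadditive spatial processes}, Z. Wahrsch. Verw. Gebiete \textbf{48} (1979), 159--176.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem{P} F. Pogorzelski, \emph{Almost-additive ergodic theorems for amenable groups}, J. Funct. Anal. \textbf{265} (2013), 1615--1666.

\bibitem{Sa} S. Sawyer, \emph{Maximal inequalities of weak type}, Ann. of Math. (2) \textbf{84} (1966), 157--174.

\bibitem{Sm} R. T. Smythe, \emph{Multiparameter subadditive processes}, Ann. Probab. \textbf{4} (1976), 772--782.

\bibitem{W} B. Weiss, \emph{Monotileable amenable groups}, Topology, Ergodic Theory, Real Algebraic Geometry, Amer. Math. Soc. Transl. Ser. 2, vol. 202, 2001, 257--262.

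\end{thebibliography}

\end{document}
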